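\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Extrinsic Isoperimetric Comparison]
{Extrinsic Isoperimetric Comparison \\ via a Monotone Weighted Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Markvorsen and Palmer which
bounds the isoperimetric quotients of extrinsic balls from above, given
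lower bounds on the ambient radial curvatures, the radial mean
curvature, and the radial tangency. Earlier proofs solve a Poisson
problem and transplant its solution into the submanifold. Here the
Minkowski and co-area formulas show that a \emph{weighted volume ratio}
is non-increasing, and the balance condition then removes the weight in
one line. The same argument shows that the tangency bound is needed only
\emph{in the harmonic mean} over each extrinsic sphere.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold $P^m$ through a pole $p$ of a Riemannian manifold $N^n$
meets the geodesic balls around $p$ in its \emph{extrinsic balls} $D_R$.
The quotient $\Vol(\partial D_R)/\Vol(D_R)$ reflects both the curvature
of $N$ and the way in which $P$ bends away from the geodesics issuing
from $p$.

\subsection{On the theorem}
From radial lower bounds for these data, S.~Markvorsen and V.~Palmer
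construct a rotationally symmetric comparison space. Their main result,
\cite[Theorem 7.1]{MP}, says that if this space satisfies a balance
condition, then the quotient of $D_R$ is at most that of the
corresponding ball in the comparison space. We reprove this result in
full as Theorem \ref{thmMain}.

\subsection{On the proof}
We apply the divergence theorem to a single vector field, the analogue
of the Euclidean position vector. This bounds $\Vol(\partial D_R)$ by a
weighted volume of $D_R$, and the rest is first order calculus in one
variable. No second order equation is solved, no function is
transplanted from the comparison space, and the smoothness of that space
at its center plays no role.

\subsection{Outline of the paper}
Section \ref{secGlimpse} shows the idea in Euclidean space, and section
\ref{secPrev} describes earlier work. Section \ref{secBounds} fixes the
setting and proves the one geometric lemma that we need. The theorem is
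proved in section \ref{secMain}, and section \ref{secConseq} contains
three consequences of the proof.

\section{A first Glimpse of the Argument}\label{secGlimpse}

Let $r$ denote the ambient distance from $p$.

\begin{theoremA}[A special case of Theorem \ref{thmMain}]
Let $P^m$ be a properly immersed minimal submanifold of $\mathbb{R}^n$
through $p$, with $\Vert\nabla^P r\Vert\geq g(R)>0$ along
$\partial D_R$. Then
\[
\frac{\Vol(\partial D_R)}{\Vol(D_R)}\,\leq\,\frac{m}{R\,g(R)}\quad.
\]
\end{theoremA}

Indeed, the field $r\nabla^P r$ has divergence $m$, and its flux through
$\partial D_R$ is at least $R\,g(R)\Vol(\partial D_R)$. In the general
setting the constant $m$ is replaced by a radial weight $\kappa(r)$. It
then remains to show that the mean value of $\kappa$ over $D_R$ is at
most its mean value over the comparison ball. Steps 2 and 3 in section
\ref{secMain} do this.

\section{Previous Proofs and related Results}\label{secPrev}

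The proof in \cite{MP} first extends the comparison space smoothly
across its center. It then solves the singular problem
\[
g^2\psi''+\big((m-g^2)\eta_w-mh\big)\psi'=-1,\qquad \psi(R)=0,
\]
in the notation recalled below, and converts the balance condition into
the inequality $\psi''-\eta_w\psi'\geq0$. A Laplacian comparison for
radial functions gives $\Delta^P(\psi\circ r)\geq-1$, which is finally
integrated over $D_R$. Hurtado, Markvorsen and Palmer
\cite[Section 3]{HMP} use the same scheme, and Hurtado, Palmer and
Rosales \cite[Section 5.3]{HPR} adapt it to weighted manifolds. These
are the proofs of which we are aware.

The ingredients of our argument have precedents. Lemma \ref{lemMink} is
a form of the Jellett--Minkowski inequality, stated under radial
curvature bounds by Gimeno \cite{Gi}. Monotonicity of weighted volumes
of minimal submanifolds in space forms goes back to Choe and Gulliver
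\cite{CG}. Closest to our approach is the work of Nguyen
\cite[Section 3]{Ng}, who proves that a naturally weighted density of a
minimal submanifold \emph{increases}, and then changes the weight by a
comparison lemma. Steps 2 and 3 below are counterparts of these two
moves for a \emph{decreasing} density. The observation made here is that
the tangency bound reverses the monotonicity, and that the balance
condition of \cite{MP} is exactly what is needed to remove the weight.
We use none of these results in the proof.

\section{Geometric Bounds and the Comparison Constellation}
\label{secBounds}

\subsection{The three lower bounds}
Let $N^n$ be complete with a pole $p$, and let $P^m$, $m\geq2$, be an
immersed submanifold through $p$. Its mean curvature vector $H_P$ is
$1/m$ times the trace of the second fundamental form. Put
\[
D_t=\{x\in P \mid r(x)<t\},\qquad \T=\Vert\nabla^P r\Vert .
\]
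As in \cite{MP}, we assume that $D_R$ is precompact in $P$. Let $w$ be
smooth on $[0,R]$ and positive on $]0,R]$, with $w(0)=0$ and $w'(0)=1$,
and write $\eta_w=w'/w$. Let $g>0$ and $h$ be continuous on $[0,R]$.

\begin{definition}\label{defConst}
These data form an \emph{isoperimetric comparison constellation} on
$[0,R]$ if, for each $x\in P$ with $0<r(x)\leq R$:
\begin{enumerate}[(a)]
\item along the geodesic of $N$ from $p$ to $x$, the sectional
curvatures of the planes containing $\nabla^N r$ are at least
$-w''(r)/w(r)$;
\item $-\langle\nabla^N r,H_P\rangle\geq h(r)$ at $x$;
\item $\T\geq g(r)$ at $x$.
\end{enumerate}
\end{definition}

We have spelled out that (a) holds along the radial geodesics, since
this is how it is used in \cite{MP}, through the Hessian comparison
theorem. No sign is imposed on $h$. By (c), each $D_t$ with $0<t\leq R$
has the smooth compact boundary $\partial D_t=\{r=t\}$.

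\subsection{The comparison space and its balance}
Define the weight
\[
\kappa=m\,(w'-hw)=m\,w\,(\eta_w-h),\qquad\text{so that}\quad\kappa(0)=m .
\]
Let $F$ be a positive solution of $F'/F=\kappa/(g^2w)$ on $]0,R]$, and
put
\[
\Lambda=\frac{F}{g\,w},\qquad s(t)=\int_0^t\frac{du}{g(u)},\qquad
v(t)=\int_0^t\frac{\Lambda(u)}{g(u)}\,du .
\]
Since $\Lambda/g=F/(g^2w)$, these definitions give
\begin{equation}\label{eqModel}
\frac{F'}{F}=\frac{\kappa}{g^2w}\qquad\text{and}\qquad F'=\kappa\,v' .
\end{equation}
The second identity also shows that the integral defining $v$ converges,
because $F>0$ and $\kappa(0)>0$.

The \emph{comparison space} $C^m_{w,g,h}$ of \cite{MP} is the warped
product with metric $ds^2+W(s)^2\,d\theta^2$ and fiber the unit sphere
$S^{m-1}$, where $W(s(t))^{m-1}=\Lambda(t)$. Its centered ball
$B^W_{s(t)}$ has volume $\Vol(S^{m-1})\,v(t)$ and boundary volume
$\Vol(S^{m-1})\,\Lambda(t)$. Thus
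\[
q_W(s(t)):=\frac{\Vol(B^W_{s(t)})}{\Vol(\partial B^W_{s(t)})}
=\frac{v(t)}{\Lambda(t)}\quad.
\]
The free constant factor in $F$ is fixed in \cite{MP} by $W'(0)=1$. It
does not affect this quotient.

\begin{definition}
The comparison space is \emph{$w$-balanced from below} if
$m\,q_W(s(t))\,(\eta_w(t)-h(t))\geq g(t)$ for $0<t\leq R$. After
multiplication by $w\Lambda$ this reads
\begin{equation}\label{eqBal}
F\,\leq\,\kappa\,v\qquad\text{on }\,]0,R].
\end{equation}
\end{definition}

\subsection{The Minkowski inequality}

\begin{lemma}\label{lemMink}
In a comparison constellation we have, for $0<t\leq R$,
\[
w(t)\int_{\partial D_t}\T\,\leq\,\int_{D_t}\kappa(r)\quad.
\]
\end{lemma}

\begin{proof}
By (a), the Hessian comparison theorem \cite[Theorem A]{GW}
gives\footnote{For completeness: let $E$ be a parallel unit normal field
along a radial geodesic and $y=\Hess^N r(E,E)$. The Riccati equation and
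(a) give $y'+y^2\leq w''/w=\eta_w'+\eta_w^2$, hence
$(w^2(y-\eta_w))'\leq-w^2(y-\eta_w)^2\leq0$. Since $w^2(y-\eta_w)\to0$
at $p$, we get $y\leq\eta_w$. Finally, $\nabla^N r$ lies in the kernel
of $\Hess^N r$.}
\[
\Hess^N r\,\leq\,\eta_w(r)\,
\big(\langle\cdot,\cdot\rangle-dr\otimes dr\big).
\]
The Laplacian $\Delta^P r$ is the trace of $\Hess^N r$ over $TP$ plus
$m\langle\nabla^N r,H_P\rangle$. By (b) it is therefore at most
$\eta_w(m-\T^2)-mh$, and so
\[
\Div^P\big(w(r)\nabla^P r\big)\,\leq\,w'\,\T^2+w'\,(m-\T^2)-mhw
\,=\,\kappa .
\]
The field $w(r)\nabla^P r=\frac{w(r)}{r}\,\nabla^P(r^2/2)$ is Lipschitz,
also at $p$, so the divergence theorem applies on $D_t$. The outward
unit normal is $\nabla^P r/\T$.
\end{proof}

\section{Main isoperimetric result}\label{secMain}

\begin{theorem}[Markvorsen and Palmer]\label{thmMain}
If the comparison space of a constellation on $[0,R]$ is $w$-balanced
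from below, then
\begin{equation}\label{eqMain}
\frac{\Vol(\partial D_R)}{\Vol(D_R)}\,\leq\,
\frac{\Vol(\partial B^W_{s(R)})}{\Vol(B^W_{s(R)})}\,\leq\,
\frac{m}{g(R)}\big(\eta_w(R)-h(R)\big)\quad.
\end{equation}
If equality holds in the balance condition throughout $]0,R]$, then the
middle term equals $m/(w(R)g(R))$.
\end{theorem}

\begin{proof}
By \eqref{eqBal} and $\kappa(0)=m$, the weight $\kappa$ has a positive
minimum $\kappa_0$ on $[0,R]$. For $0<t\leq R$ put
\[
A=\Vol(\partial D_t),\qquad V=\Vol(D_t),\qquad
U=\int_{D_t}\kappa(r),\qquad \Theta=\frac{U}{F}\quad.
\]

\emph{Step 1: the boundary.} Lemma \ref{lemMink} and (c) give
\begin{equation}\label{eqStep1}
g\,w\,A\,\leq\,U .
\end{equation}

\emph{Step 2: monotonicity.} As $r$ has no critical points in
$\{0<r\leq R\}$, the co-area formula shows that $V$ and $U$ are $C^1$ on
$]0,R]$, with
\begin{equation}\label{eqStep2}
U'=\kappa\,V',\qquad
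V'=\int_{\partial D_t}\frac{1}{\T}\,\leq\,\frac{A}{g}
\,\leq\,\frac{U}{g^2w}\quad.
\end{equation}
By \eqref{eqModel} it follows that $U'/U\leq F'/F$, that is,
$\Theta'\leq0$.

\emph{Step 3: removing the weight.} Since $F'=\kappa v'$,
$F/\kappa\leq v$ and $\Theta'\leq0$,
\[
V'\,=\,\frac{(\Theta F)'}{\kappa}
\,=\,\Theta\,v'+\frac{F}{\kappa}\,\Theta'
\,\geq\,\Theta\,v'+v\,\Theta'\,=\,(\Theta\,v)' .
\]
Moreover $F\geq\int_0^t\kappa v'\geq\kappa_0v$, so
$\Theta v\leq U/\kappa_0\to0$ as $t\to0$. Integrating from $0$ and using
\eqref{eqStep1}, we obtain
\begin{equation}\label{eqStep3}
V\,\geq\,\Theta\,v\,\geq\,\frac{g\,w\,A}{F}\,v\,=\,\frac{v}{\Lambda}\,A .
\end{equation}
At $t=R$ this is the first inequality in \eqref{eqMain}. The second is
the balance condition at $t=R$.

Finally, if $F=\kappa v$ throughout, then $F'/F=v'/v$. Hence
$\kappa=F/v$ is constant, equal to $\kappa(0)=m$, and
$\Lambda/v=m/(wg)$.
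\end{proof}

\begin{remark}
For smooth $h$, the equality case is also expressed in \cite{MP} as
$w''-w'h-wh'=0$, which says $\kappa'=0$. We have just seen that equality
in \eqref{eqBal} implies this. Conversely, if $\kappa\equiv m$, then
$F(0+)=0$ because $\int_0 dt/(g^2w)$ diverges, and \eqref{eqModel} gives
$F=mv$.
\end{remark}

\begin{remark}
The function $\psi$ of section \ref{secPrev} satisfies
$\psi'=-v/(g\Lambda)$. Integrating $\Delta^P(\psi\circ r)\geq-1$ over
$D_t$ gives the first inequality in \eqref{eqStep3} with the flux
$w\int_{\partial D_t}\T$ in place of the larger quantity $U$. So both
proofs rest on the same two sign conditions, but ours uses them only
after integration. For this reason it allows the weaker hypothesis of
Corollary \ref{corMean}. For the same reason it does not address the
pointwise exit time estimate \cite[Theorem 10.2]{MP}, which is a
separate statement.
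\end{remark}

\section{Consequences}\label{secConseq}

We first weaken the tangency condition.

\begin{corollary}\label{corMean}
Theorem \ref{thmMain} remains true if \textup{(c)} is replaced by the
following: $\T>0$ on $\{0<r\leq R\}$, and the harmonic mean of $\T$ over
$\partial D_t$ is at least $g(t)$ for $0<t\leq R$.
\end{corollary}

\begin{proof}
Apart from excluding critical points, (c) was used only to obtain
$\int_{\partial D_t}\T^{-1}\leq A/g$ and $\int_{\partial D_t}\T\geq gA$.
The former is the new hypothesis. The latter follows from it by the
Cauchy--Schwarz inequality
$A^2\leq\int_{\partial D_t}\T\,\int_{\partial D_t}\T^{-1}$.
\end{proof}

The volume comparison and the parabolicity criterion of
\cite[Corollary 8.1 and Theorem 10.5]{MP} follow from the same steps.

\begin{corollary}
Under the hypotheses of Theorem \ref{thmMain}, the ratio
$\Vol(D_t)/\Vol(B^W_{s(t)})$ is non-increasing on $]0,R]$. In particular
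it is at most $1$ if $P$ is embedded, $g(0)=1$ and $W'(0)=1$.
\end{corollary}

\begin{proof}
By \eqref{eqStep2} and \eqref{eqStep3},
$V'\leq U/(g^2w)=\Theta v'\leq(V/v)\,v'$. Under the additional
assumptions the ratio tends to $1$ as $t\to0$.
\end{proof}

\begin{corollary}
Let $P$ be connected, and suppose that the data form a constellation on
every interval $[0,R]$, with $\eta_w>h$. If
$\int^\infty W^{1-m}(s)\,ds=\infty$, then $P$ is parabolic.
\end{corollary}

\begin{proof}
Step 2 needs only $\kappa>0$. Together with Lemma \ref{lemMink} it gives
$\int_{\partial D_t}\T\leq\Theta(1)\,g(t)\Lambda(t)$ for $t\geq1$. Put
\[
I(t)=\int_1^t\frac{du}{g(u)\Lambda(u)}
=\int_{s(1)}^{s(t)}W^{1-m}(s)\,ds .
\]
Consider the function equal to $1$ on $D_1$, to $1-I(r)/I(R)$ on
$D_R\setminus D_1$, and to $0$ elsewhere. By the co-area formula its
Dirichlet energy is at most $\Theta(1)/I(R)$, which tends to $0$ as
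$R\to\infty$. Thus $D_1$ has zero capacity. A connected manifold
containing a non-empty precompact open set of zero capacity is
parabolic, see \cite[Theorem 5.1]{Gr}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CG}
J.~Choe and R.~Gulliver,
\emph{Isoperimetric inequalities on minimal submanifolds of space
forms}, Manuscripta Math. \textbf{77} (1992), 169--189.

\bibitem{Gi}
V.~Gimeno,
\emph{Jellett--Minkowski's formula revisited. Isoperimetric inequalities
for submanifolds in an ambient manifold with bounded curvature},
arXiv:1306.2478.

\bibitem{GW}
R.~E.~Greene and H.~Wu,
\emph{Function theory on manifolds which possess a pole},
Lecture Notes in Math. \textbf{699}, Springer, 1979.

\bibitem{Gr}
A.~Grigor'yan,
\emph{Analytic and geometric background of recurrence and non-explosion
of the Brownian motion on Riemannian manifolds},
Bull. Amer. Math. Soc. \textbf{36} (1999), 135--249.

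\bibitem{HMP}
A.~Hurtado, S.~Markvorsen and V.~Palmer,
\emph{Torsional rigidity of submanifolds with controlled geometry},
arXiv:0806.2816.

\bibitem{HPR}
A.~Hurtado, V.~Palmer and C.~Rosales,
\emph{Intrinsic and extrinsic comparison results for isoperimetric
quotients and capacities in weighted manifolds}, arXiv:1907.07920.

\bibitem{MP}
S.~Markvorsen and V.~Palmer,
\emph{Extrinsic isoperimetric analysis on submanifolds with curvatures
bounded from below}, arXiv:0709.0274.

\bibitem{Ng}
M.~T.~Nguyen,
\emph{Weighted monotonicity theorems and applications to minimal
surfaces in $\mathbb{H}^n$ and $S^n$}, arXiv:2105.12625.

\end{thebibliography}

\end{document}
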